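\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{{\cal G}}
\newcommand{\Ne}{{\cal N}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf $p$-Laplacian problems with broken symmetry in the Bahri--Lions range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta_p u = |u|^{r-2}u + f$ in a bounded domain has infinitely many solutions for every $f \in L^{r'}$ when $r > p$ and $(N-p)\,r < p\,(N-1)$. This extends the theorem of Bahri--Lions and Tanaka from $p = 2$ to all $p > 1$, and it leaves no restriction on $r$ when $p \ge N$. For $p = N$ we allow the growth $e^{|u|^q}$ with $q < 1$, which improves the range $q < 1/2$ known for the Laplacian in the plane. We also treat nonzero boundary data. The Morse index estimates of the semilinear theory are not available here. We find the exact order of growth of minimax levels based on a cohomological index by counting sign changes of dyadic averages. Then we turn the gaps between these levels into solutions by a linking argument that uses no direct sum decomposition.
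\end{abstract}

\section{Introduction and main results}

The $p$-Laplacian operator
\[
\Delta_p\, u = \divg \left(|\nabla u|^{p-2}\, \nabla u\right), \qquad 1 < p < \infty,
\]
is the basic model of nonlinear diffusion. Let $\Omega$ be a bounded domain in $\R^N$, $N \ge 2$, and consider the problem
\begin{equation} \label{model}
\left\{\begin{aligned}
- \Delta_p\, u & = |u|^{r-2}\, u + f(x) && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial\Omega,
\end{aligned}\right.
\end{equation}
where $r > p$ is subcritical, that is, $(N-p)\,r < Np$. When $f = 0$ the associated functional is even and there are infinitely many solutions. It is a classical question whether this remains true when $f$ destroys the symmetry.

For $p = 2$, the first positive answers are due to Bahri and Berestycki \cite{BB}, Struwe \cite{St}, and Rabinowitz \cite{Ra}. The condition in \cite{Ra} is the case $p = 2$ of
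\begin{equation} \label{old}
\frac{pr}{N(r-p)} - 1 > \frac{r}{r-1}.
\end{equation}
Bahri and Lions \cite{BL} and Tanaka \cite{Ta} removed the term $-1$ and reached the range $(N-2)\,r < 2\,(N-1)$. Their proofs combine the Morse index of a minimax solution with the Cwikel--Lieb--Rozenblum bound for its linearization. The Bahri--Lions conjecture asserts that every subcritical $r$ is admissible; this is known for generic $f$ (see Bahri \cite{Ba}).

For $p \ne 2$ the linearized operator is degenerate or singular, and this argument breaks down. The results for general domains that we know of (see, e.g., Garc\'{\i}a Azorero and Peral \cite{GP} and Candela et al.\ \cite{CPS}) split the Sobolev space into a finite dimensional subspace and a complement, and go no further than \eqref{old}. To our knowledge, it has remained open whether the theorem of Bahri--Lions and Tanaka holds for the $p$-Laplacian. We show that it does.

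When $p = N$, the Trudinger--Moser inequality \cite{Mo,Tr} allows nonlinearities growing like $e^{|u|^q}$, which are subcritical for $q < N' = N/(N-1)$. Here there is a loss even in the semilinear case $p = N = 2$. Sugimura \cite{Su} obtained infinitely many solutions of the forced problem for $q < 1/2$, and Tarsi \cite{Tar} considered more general perturbations. We treat both kinds of growth together in the problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u & = g(u) + h(x,u) && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial\Omega.
\end{aligned}\right.
\end{equation}
Here $h$ is a Carath\'eodory function, with no symmetry, such that
\begin{equation} \label{h}
|h(x,t)| \le f(x)\, (1 + |t|)^{\sigma - 1},
\end{equation}
and one of the following holds: $(H_1)$ in the power case, or $(H_2)$ in the exponential case.
\begin{enumerate}
\item[$(H_1)$] $g(t) = |t|^{r-2}\, t$, where $r > p$ and $(N-p)\,r < Np$; $1 \le \sigma < r$ and $f \in L^{r/(r-\sigma)}(\Omega)$.
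\item[$(H_2)$] $p = N$ and $g(t) = \lambda\, |t|^{N-2}\, t\, e^{|t|^q}$, where $\lambda > 0$ and $0 < q < N'$; $\sigma > 0$ and $f \in L^\kappa(\Omega)$ for some $\kappa > 1$.
\end{enumerate}
Let $W = W^{1,p}_0(\Omega)$, with the norm $\norm{u} = \norm{\nabla u}_p$. The weak solutions of \eqref{P} are the critical points of the $C^1$-functional
\[
\Phi(u) = \frac{1}{p} \norm{u}^p - \G(u) - \Psi(u), \qquad \G(u) = \int_\Omega G(u)\, dx, \quad \Psi(u) = \int_\Omega H(x,u)\, dx,
\]
where $G$ and $H(x,\cdot)$ are the primitives of $g$ and $h(x,\cdot)$ that vanish at $0$. Our first result is the following.

\begin{theorem} \label{T1}
Assume $(H_1)$. If $(N-p)\,r < p\,(N - \sigma)$, then problem \eqref{P} has a sequence of solutions $u_j$ with $\Phi(u_j) \to + \infty$.
\end{theorem}

Taking $\sigma = 1$, we see that \eqref{model} has infinitely many solutions for every $f \in L^{r'}(\Omega)$ when
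\[
p < r < \frac{p\,(N-1)}{N-p} \quad \text{if } p < N, \qquad \qquad p < r < \infty \quad \text{if } p \ge N.
\]
So for $p \ge N$ the analogue of the Bahri--Lions conjecture holds for all exponents. By comparison, \eqref{old} forces $r < 2N$ when $p = N$. Next we turn to exponential growth.

\begin{theorem} \label{T2}
Assume $(H_2)$. If $(N-1)\, q + \sigma < N$, then problem \eqref{P} has a sequence of solutions $u_j$ with $\Phi(u_j) \to + \infty$.
\end{theorem}

For a forcing term $h = f(x)$ the condition is $q < 1$. This doubles the range of \cite{Su} and, as far as we know, is new also for the Laplacian. As $\sigma \to 0$, the admissible exponents fill the whole subcritical interval $0 < q < N'$.

The symmetry may also be broken by the boundary condition, as in the problem
\begin{equation} \label{Pb}
\left\{\begin{aligned}
- \Delta_p\, u & = |u|^{r-2}\, u + f(x) && \text{in } \Omega\\[5pt]
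u & = u_0 && \text{on } \partial\Omega.
\end{aligned}\right.
\end{equation}
For $p = 2$ and $\Omega$, $u_0$ of class $C^2$, Bolle et al.\ \cite{BGT} found infinitely many solutions when $r < 2N/(N-1)$, using the method of Bolle \cite{Bo} and a Pohozaev identity. We obtain the following extension.

\begin{theorem} \label{T3}
Let $\Omega$ be a bounded Lipschitz domain, let $u_0$ be Lipschitz continuous on $\overline{\Omega}$, and let $f \in L^{r'}(\Omega)$. If
\[
p < r < \frac{Np}{N-1} \quad \text{and} \quad (N-p)\,r < p\,(N-1),
\]
then problem \eqref{Pb} has a sequence of solutions whose energies tend to $+\infty$.
\end{theorem}

The second condition follows from the first when $p \ge 2 - 1/N$.

Our approach comes from Yang and Perera \cite{YP}. They showed how to link without a direct sum decomposition, by replacing complementary subspaces with a pair of symmetric sets whose cohomological indices match. We take these sets to be sublevel and superlevel sets of the even part of $\Phi$ on its Nehari manifold. In this way linear subspaces, which are the source of the term $-1$ in \eqref{old}, play no role in the lower bounds.

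We recall the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}. Let $A$ be a compact metric space with a free involution, for instance a compact symmetric subset of $W \setminus \set{0}$. Let $w \in H^1(A/\Z_2;\Z_2)$ be the class of the double cover $A \to A/\Z_2$ in Alexander--Spanier cohomology. The index $i(A)$ is the least $k \ge 0$ with $w^k = 0$. We need the following facts (see also Perera et al.\ \cite[Proposition 2.12]{PAO}).

\begin{proposition}[Fadell--Rabinowitz \cite{FR}] \label{index}
The index $i(A)$ is finite and has these properties:
\begin{enumerate}
\item[$(i_1)$] Normalization: the unit sphere of an $m$-dimensional normed space has index $m$;
\item[$(i_2)$] Monotonicity: $i(A) \le i(B)$ whenever there is an equivariant continuous map $A \to B$;
\item[$(i_3)$] Stability: the suspension of $A \ne \emptyset$ has index $i(A) + 1$;
\item[$(i_4)$] Piercing: if $A \times [0,1]$ is the union of closed invariant sets $Z_0 \supset A \times \set{0}$ and $Z_1 \supset A \times \set{1}$, then $i(Z_0 \cap Z_1) \ge i(A)$.
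\end{enumerate}
\end{proposition}

From now on, in the case $(H_2)$ we replace $g(t)$ by $\min \set{|t|,1}\, g(t)$ and add the difference to $h$. This changes neither problem \eqref{P} nor $\Phi$, and \eqref{h} still holds after adding a constant to $f$. Then in both cases
\begin{equation} \label{mono}
\frac{g(t)}{t^{\mu - 1}} \text{ is positive and nondecreasing on } (0,\infty)
\end{equation}
for some $\mu > p$, namely $\mu = r$ or $\mu = N + \min \set{q,1}$. Let $S$ be the unit sphere of $W$, let $\pi(u) = u/\norm{u}$, and set
\[
\Phi_0(u) = \frac{1}{p} \norm{u}^p - \G(u), \qquad J(v) = \max_{t \ge 0}\, \Phi_0(tv), \quad v \in S.
\]
The minimax levels of the even problem are
\[
c_k = \inf \Big\{\max_{A} J : A \subset S \text{ is compact and symmetric},\ i(A) \ge k\Big\}, \qquad k \ge 1.
\]
All three theorems rest on the next proposition, in which $\asymp$ means that the ratio of the two sides stays between positive constants for large $k$.

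\begin{proposition} \label{growth}
In the case $(H_1)$,
\[
c_k \asymp k^{\alpha/N}, \qquad \alpha = \frac{pr}{r-p}.
\]
In the case $(H_2)$,
\[
c_k \asymp k\, (\log k)^\beta, \qquad \beta = \frac{N}{q} - N + 1 > 0.
\]
\end{proposition}

For $p = N = 2$, the lower bound used in \cite{Su} is smaller than this by a factor $\log k$.

To pass from these levels to solutions we use the following variant of the abstract critical point theorem of \cite{YP}. Recall that $\Phi$ satisfies the (PS) condition if every sequence along which $\Phi$ is bounded and $\Phi' \to 0$ has a convergent subsequence.

\begin{theorem} \label{abstract}
Let $W$ be an infinite dimensional Banach space with unit sphere $S$, and let $\tau : S \to \R$ be even and continuous with $\inf \tau > 0$. Let $\Phi \in C^1(W,\R)$ satisfy the {\em (PS)} condition, and suppose that $\Phi(tv) \to - \infty$ as $t \to + \infty$, uniformly for $v$ in compact subsets of $S$. Let $A_0, B_0 \subset S$ be nonempty symmetric sets, with $A_0$ compact and $B_0$ closed, such that
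\begin{equation} \label{match}
i(K) \le i(A_0) \quad \text{for every compact symmetric } K \subset S \setminus B_0.
\end{equation}
If
\[
\sup_{v \in A_0,\; t \ge 0} \Phi(tv) < b := \inf_{v \in B_0} \Phi(\tau(v)\, v),
\]
then $\Phi$ has a critical value $c \ge b$.
\end{theorem}

\begin{remark}
We do not settle the Bahri--Lions conjecture for $p < N$ and $r \ge p\,(N-1)/(N-p)$, or its exponential analogue for $1 \le q < N'$. In particular, Theorem \ref{T1} does not enlarge the known range when $p = 2$. Since Proposition \ref{growth} is two-sided, these cases cannot be reached by improving the growth estimate.
\end{remark}

\section{Preliminaries}

This section contains the proofs of Proposition \ref{growth} and Theorem \ref{abstract}. The letters $c$ and $C$ denote generic positive constants. We begin with the size of the perturbation. For $s \ge 0$, set
\[
\omega(s) = (2 + s)^{\sigma/r} \quad \text{in the case } (H_1), \qquad \omega(s) = \big(\log\, (2 + s)\big)^{\sigma/q} \quad \text{in the case } (H_2).
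\]
This function is positive and increasing, $\omega'(s) \to 0$ as $s \to \infty$, and $\omega(K(1+s)) \le C_K\, \omega(s)$ for each $K \ge 1$.

\begin{lemma} \label{L1}
For all $u \in W$,
\begin{equation} \label{Psi}
|\Psi(u)| + |\Psi'(u)\, u| \le C\, \omega(\G(u)).
\end{equation}
Moreover, $\Phi$ satisfies the {\em (PS)} condition.
\end{lemma}

\begin{proof}
By \eqref{h}, the left-hand side of \eqref{Psi} is at most $C \int_\Omega f\, (1 + |u|)^\sigma\, dx$. In the case $(H_1)$, H\"older's inequality gives \eqref{Psi}. In the case $(H_2)$ we have $G(t) \sim (\lambda/q)\, t^{N-q}\, e^{t^q}$ as $t \to + \infty$, so $e^{|t|^q} \le C\, (1 + G(t))$. Let $m = \sigma \kappa'$ and $T^q = 2 \log\, (2 + \G(u))$. Splitting $\Omega$ according to whether $|u| \le T$ gives
\[
\int_\Omega (1 + |u|)^m\, dx \le |\Omega|\, (1 + T)^m + C e^{- T^q/2} \int_\Omega e^{|u|^q}\, dx \le C\, T^m,
\]
and \eqref{Psi} again follows from H\"older's inequality.

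By \eqref{mono}, $t\, g(t) \ge \mu\, G(t)$. So for $p < \nu < \mu$,
\[
\Phi(u) - \frac{1}{\nu}\, \Phi'(u)\, u \ge \left(\frac{1}{p} - \frac{1}{\nu}\right) \norm{u}^p + \left(\frac{\mu}{\nu} - 1\right) \G(u) - C\, \omega(\G(u)).
\]
Since $\omega(s) = o(s)$, every (PS) sequence $(u_j)$ is bounded, and we may assume that $u_j \rightharpoonup u$. The functions $g(u_j) + h(x,u_j)$ are bounded in $L^{r'}(\Omega)$ in the case $(H_1)$. In the case $(H_2)$ they are bounded in some $L^{\kappa_1}(\Omega)$ with $\kappa_1 > 1$, by the Trudinger--Moser inequality and $q < N'$. In either case $u_j \to u$ in the dual Lebesgue space. Hence $\int_\Omega |\nabla u_j|^{p-2}\, \nabla u_j \cdot \nabla (u_j - u)\, dx \to 0$, which implies that $u_j \to u$ in $W$.
\end{proof}

Let $a(t) = g(t)/t^{p-1}$ for $t > 0$ and $a(0) = 0$. By \eqref{mono}, $a$ is an increasing homeomorphism of $[0,\infty)$ and $a(\theta t) \ge \theta^{\mu - p}\, a(t)$ for $\theta \ge 1$. For $v \in S$,
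\[
\frac{d}{dt}\, \Phi_0(tv) = t^{p-1} \left(1 - \int_\Omega a(t\, |v|)\, |v|^p\, dx\right).
\]
The last integral is continuous in $(t,v)$, increases strictly from $0$ to $\infty$ with $t$, and is at most $C t^{\mu - p}$ for $t \le 1$. So $\Phi_0(tv)$ has a unique maximum point $t = \tau(v)$, the function $\tau$ is even and continuous, and $\inf \tau > 0$. The Nehari manifold of $\Phi_0$ is
\[
\Ne = \set{\tau(v)\, v : v \in S} = \Big\{u \ne 0 : \norm{u}^p = \int_\Omega g(u)\, u\, dx\Big\}.
\]
For $u = \tau(v)\, v$ we have $\mu\, \G(u) \le \norm{u}^p$, and therefore
\begin{equation} \label{Neh}
\norm{u}^p + \G(u) \le C J(v).
\end{equation}

\begin{lemma} \label{L2}
There is a constant $C_0$ such that for all $v \in S$,
\[
J(v) - C_0\, \omega(J(v)) \le \Phi(\tau(v)\, v) \le \sup_{t \ge 0}\, \Phi(tv) \le J(v) + C_0\, \omega(J(v)).
\]
Moreover, $\Phi(tv) \to - \infty$ as $t \to + \infty$, uniformly for $v$ in compact subsets of $S$.
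\end{lemma}

\begin{proof}
Let $u = \tau(v)\, v$. The first inequality follows from \eqref{Psi} and \eqref{Neh}. For $\theta \ge 1$, \eqref{mono} gives
\begin{equation} \label{Ggrow}
\G(\theta u) \ge \int_1^\theta \int_\Omega g(su)\, u\, dx\, ds \ge \frac{\theta^\mu - 1}{\mu} \norm{u}^p.
\end{equation}
Since $\mu > p$, this and \eqref{Neh} imply that $\norm{\theta u}^p/p \le C J(v) + \G(\theta u)/2$ for all $\theta \ge 0$. As $\omega(s) = o(s)$, \eqref{Psi} then gives
\[
\Phi(\theta u) \le C_1\, (1 + J(v)) - \frac{1}{4}\, \G(\theta u).
\]
Together with \eqref{Ggrow}, this proves the last assertion. It also shows that $\Phi(\theta u) \le 0$ when $\G(\theta u) \ge 4 C_1\, (1 + J(v))$. For all other $\theta$, \eqref{Psi} gives $\Phi(\theta u) \le J(v) + C\, \omega(J(v))$.
\end{proof}

Next we construct odd maps from bounded parts of $\Ne$ to spheres of low dimension. Fix a cube $Q_0 \supset \Omega$ with $|Q_0| \ge 2\, |\Omega|$, and extend functions in $W$ by zero. For a dyadic subcube $Q$ of $Q_0$, let $j(Q)$ be its generation, $\widehat{Q}$ its parent, and $u_Q$ the mean of $u$ over $Q$. Let $M(x)$ be the supremum of the means of $|\nabla u|$ over the dyadic cubes containing $x$. The dyadic maximal theorem gives $\norm{M}_p \le C \norm{u}$. By the Poincar\'e inequality,
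\begin{equation} \label{edge}
d(Q) := |u_Q - u_{\widehat{Q}}| \le C\, 2^{- j(Q)} M(x) \quad \text{for } x \in Q \ne Q_0.
\end{equation}
Also $|u_{Q_0}| \le C M(x)$ for $x \in Q_0$, since $u$ vanishes on half of $Q_0$. Summing \eqref{edge} over the cubes that shrink to a Lebesgue point gives
\begin{equation} \label{point}
|u(x) - u_Q| \le C\, 2^{- j(Q)} M(x) \quad \text{for a.e. } x \in Q, \qquad |u| \le CM \quad \text{a.e.}
\end{equation}

For $\varepsilon > 0$, define increasing thresholds $\theta_j > 0$ by
\[
a(2 \theta_j) = \varepsilon\, 2^{jp}, \qquad j \ge 0,
\]
and call $Q$ {\em active} for $u$ if $|u_Q| > \theta_{j(Q)}$.

\begin{lemma} \label{L3}
If $\varepsilon$ is sufficiently small, then every $u \in \Ne$ has an active cube.
\end{lemma}

\begin{proof}
Suppose that $u$ has no active cube. Let $x$ be a point where \eqref{point} holds and let $s = |u(x)|$. If $s \le 2 \theta_0$, then $a(s)\, s^p \le C \varepsilon M(x)^p$. Otherwise $2 \theta_j < s \le 2 \theta_{j+1}$ for some $j \ge 0$. For the cube $Q \ni x$ of generation $j$ we then have $s/2 \le |u(x) - u_Q| \le C\, 2^{-j} M(x)$, while $a(s) \le \varepsilon\, 2^{(j+1)p}$. So $a(s)\, s^p \le C \varepsilon M(x)^p$ in this case too. Integrating gives $\int_\Omega g(u)\, u\, dx \le C \varepsilon \norm{u}^p$, with $C$ independent of $\varepsilon$ and $u$. If $C \varepsilon < 1$, this excludes $u \in \Ne$.
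\end{proof}

Fix such an $\varepsilon$. Number the $2^N$ children of each dyadic cube, so that every cube has a finite string as its address. Order the cubes lexicographically, with each cube preceding its subcubes. The dyadic subcubes of any $Q$, including $Q$ itself, then form an interval for this order.

\begin{lemma} \label{L4}
Let $A \subset \Ne$ be compact and symmetric, and let $j_*$ and $m$ be nonnegative integers. Suppose that for every $u \in A$, all active cubes have generation at most $j_*$, and the means $u_Q$ over the active cubes, listed in order, change sign at most $m$ times. Then $i(A) \le m + 1$.
\end{lemma}

\begin{proof}
List all cubes of generation at most $j_*$ in order as $P_1,\dots,P_n$, and set
\[
x_l(u) = \sgn\, (u_{P_l})\, \big(|u_{P_l}| - \theta_{j(P_l)}\big)^+, \qquad F(u) = \bigg(\sum_{l=1}^n l^\nu\, x_l(u)\bigg)_{\nu = 0}^m \in \R^{m+1}.
\]
The map $F$ is odd and continuous. For $u \in A$, the vector $(x_l(u))$ is nonzero by Lemma \ref{L3}, and its nonzero entries change sign at most $m$ times. Placing one root at each sign change gives a polynomial $\rho$ of degree at most $m$ with $\rho(l)\, x_l(u) > 0$ whenever $x_l(u) \ne 0$. Then $\sum_l \rho(l)\, x_l(u) > 0$, so $F(u) \ne 0$. Now apply $(i_1)$ and $(i_2)$ to $F/|F|$.
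\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
We first prove the lower bounds. By \eqref{Neh} and the definition of $c_k$, there is a compact symmetric set $A \subset \Ne$ with $i(A) \ge k$ on which $\norm{u}^p \le E := C\, (c_k + 1)$. We may assume that $E \ge 2$. Let $u \in A$.

{\em The case $(H_1)$.} Here $\theta_j^r = c\, 2^{j \alpha}$ and $\int_\Omega |u|^r\, dx = \norm{u}^p \le E$. An active cube of generation $j$ satisfies $\int_Q |u|^r\, dx \ge \theta_j^r\, |Q|$, so the number of such cubes is at most
\[
\min \big\{2^{jN},\, C E\, 2^{j(N - \alpha)}\big\}.
\]
Subcriticality means that $\alpha > N$. So there are no active cubes beyond a generation that depends only on $E$, and there are at most $C E^{N/\alpha}$ active cubes in all. Lemma \ref{L4} gives $k \le C E^{N/\alpha}$, as required.

{\em The case $(H_2)$.} Here $\theta_j \ge c\, (1 + j)^{1/q}$. A single concentrated peak can make a long chain of nested cubes active, so we count only the sign changes. Regard the dyadic cubes as a tree, in which the edge from $Q$ to $\widehat{Q}$ has weight $d(Q)$. By \eqref{edge}, for all $t > 0$,
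\begin{equation} \label{weak}
\sum_{d(Q) > t} d(Q) \le C \int_{Q_0} M(x) \sum_{j\, :\, 2^j < C M(x)/t} 2^{j(N-1)}\, dx \le C t^{1-N} \int_{Q_0} M^N dx \le C E\, t^{1-N}.
\end{equation}
For a cube $Q$ of generation $j \ge 1$, taking $t = (E/j)^{1/N}$ gives
\[
|u_Q| \le |u_{Q_0}| + jt + C E\, t^{1-N} \le C E^{1/N} j^{1/N'}.
\]
Since $q < N'$, there are no active cubes beyond a generation that depends only on $E$.

List the active cubes in order as $Q_1,\dots,Q_n$. Let $\Gamma_l$ be the path in the tree from $Q_l$ to $Q_{l+1}$, and let $j_l = \max \set{j(Q_l),j(Q_{l+1})}$. The edge from $Q$ to $\widehat{Q}$ lies on $\Gamma_l$ if and only if exactly one of $Q_l$, $Q_{l+1}$ is contained in $Q$. As the subcubes of $Q$ form an interval, each edge lies on at most two of these paths.

For $\ell > 0$, let $m_\ell$ be the number of indices $l$ such that $u_{Q_l}\, u_{Q_{l+1}} < 0$ and $\ell \le j_l < 2 \ell$. For such an $l$, the path $\Gamma_l$ has fewer than $4 \ell$ edges, and its total weight is at least
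\[
|u_{Q_l} - u_{Q_{l+1}}| \ge \theta_{j_l} \ge c\, \ell^{1/q}.
\]
The edges of weight at most $t = c\, \ell^{1/q - 1}/8$ contribute at most $c\, \ell^{1/q}/2$. Summing the remaining weights over these paths and using \eqref{weak} gives $m_\ell\, \ell^{1/q} \le C E\, \ell^{(1-N)(1/q - 1)}$, that is,
\[
m_\ell \le C E\, \ell^{- \beta}.
\]
Let $\ell_0 = (\log_2 E)/(2N)$. There are at most $C \sqrt{E}$ cubes of generation less than $\ell_0$, and hence at most this many indices with $j_l < \ell_0$. So the total number of sign changes is at most
\[
C \sqrt{E} + C E \sum_{\nu \ge 0}\, (2^\nu \ell_0)^{- \beta} \le \frac{C E}{(\log E)^\beta}.
\]
Lemma \ref{L4} gives $k \le C E/(\log E)^\beta$. Thus $E \ge ck$, and then $E \ge ck\, (\log k)^\beta$ for large $k$, as required.

{\em Upper bounds.} Take $k$ disjoint balls of radius $\rho = c\, k^{-1/N}$ in $\Omega$, and place in each a translate of a function $\zeta \ne 0$ supported in $\overline{B_\rho(0)}$. The unit sphere of the span of these translates has index $k$, and $\Phi_0$ is additive over disjoint supports. So $c_k \le k \max_{t \ge 0} \Phi_0(t \zeta)$. In the case $(H_1)$, take $\zeta = (1 - |x|/\rho)^+$. The maximum is then $C \rho^{N - \alpha}$, which gives $c_k \le C k^{\alpha/N}$. In the case $(H_2)$, take Moser's function
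\[
\zeta = \min \set{1,\, \frac{\log^+ (\rho/|x|)}{\log\, (1/\rho)}}.
\]
Then $\Phi_0(t \zeta) \le C t^N (\log\, (1/\rho))^{1-N} - c\, \rho^{2N} G(t)$. This is negative when $t^q \ge K \log\, (1/\rho)$ with a large constant $K$. So the maximum is at most $C\, (\log\, (1/\rho))^\beta$, which gives $c_k \le C k\, (\log k)^\beta$.
\end{proof}

\begin{remark}
The pointwise argument in Lemma \ref{L3} follows Hedberg \cite{He}; in the power case it amounts to an improved Sobolev inequality of the kind proved by Ledoux \cite{Le}. Dyadic approximation of Sobolev functions goes back to Birman and Solomyak \cite{BS}. Continuous thresholding was used by DeVore et al.\ \cite{DKLT} to estimate nonlinear widths, and the exponent in the case $(H_1)$ agrees with their results. The polynomial in Lemma \ref{L4} is a classical device of Sturm oscillation theory. It is the count of sign changes along the tree that avoids the loss of a logarithm in the case $(H_2)$.
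\end{remark}

We now turn to the linking construction, in the setting of Theorem \ref{abstract}. Let
\begin{gather*}
D = \set{((1-s)\, v,s) : v \in A_0,\, 0 \le s \le 1} \subset W \times \R, \qquad D_0 = A_0 \times \set{0},\\[5pt]
X = D \times [0,1], \qquad Y = (D_0 \times [0,1]) \cup (D \times \set{0,1}), \qquad B = \set{\tau(v)\, v : v \in B_0},\\[5pt]
W_0 = \set{tv : v \in S,\, 0 \le t \le \tau(v)}, \qquad W_1 = \set{tv : v \in S,\, t \ge \tau(v)}.
\end{gather*}
The sets $W_0$ and $W_1$ are closed and symmetric, and they cover $W$.

\begin{lemma} \label{L5}
Assume \eqref{match}. Let $\xi : D \to W_1$ be continuous and odd on $D_0$. If $\gamma \in C(X,W)$ and $\gamma(z,t) = t\, \xi(z)$ on $Y$, then $\gamma(X) \cap B \ne \emptyset$.
\end{lemma}

\begin{proof}
The set $\Sigma = D \cup (-D)$ is the suspension of $A_0$, and $D \cap (-D) = D_0$. Since $\xi$ is odd on $D_0$, the formula $\varphi(-z,t) = - \gamma(z,t)$ extends $\gamma$ to a continuous map $\varphi : \Sigma \times [0,1] \to W$ that is odd in $z$. It maps $\Sigma \times \set{0}$ into $W_0$ and $\Sigma \times \set{1}$ into $W_1$. By $(i_4)$ and $(i_3)$, the set $Z = \varphi^{-1}(W_0 \cap W_1)$ has index at least $i(A_0) + 1$. By $(i_2)$, so does the compact symmetric set $\pi(\varphi(Z))$, which therefore meets $B_0$ by \eqref{match}. Thus the image of $\varphi$ meets $B$. Since $B$ is symmetric, so does the image of $\gamma$.
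\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Since $A_0$ is compact, there is a point $e \in S \setminus A_0$. For $R > 0$, define
\begin{equation} \label{xi}
\xi(z) = R\, \pi((1-s)\, v + se), \qquad z = ((1-s)\, v,s) \in D.
\end{equation}
This is well defined because $- e \notin A_0$. Take $R$ so large that $\xi(D) \subset W_1$ and $\Phi \le \Phi(0)$ on $\xi(D)$. Then the map $\gamma_0(z,t) = t\, \xi(z)$ satisfies $\max_Y \Phi \circ \gamma_0 < b$. Let
\[
c = \inf \Big\{\max_X\, \Phi \circ \gamma : \gamma \in C(X,W),\ \gamma = \gamma_0 \text{ on } Y\Big\}.
\]
By Lemma \ref{L5}, $c \ge b > \max_Y \Phi \circ \gamma_0$. The general minimax principle (see Willem \cite[Theorem 2.8]{Wi}) gives a (PS) sequence at the level $c$, so $c$ is a critical value.
\end{proof}

\begin{remark}
The argument by suspension and piercing is that of Yang and Perera \cite{YP}, which in turn builds on Perera and Szulkin \cite{PS}; see also Degiovanni and Lancelotti \cite{DL}. The only real change is that $B$ lies on a radial graph instead of a small sphere. The idea of reflecting a non-odd map to gain one dimension is also central in Rabinowitz \cite{Ra}.
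\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

First we show that fast growth of the levels forces large gaps between them.

\begin{lemma} \label{L6}
Let $\eta$ be a positive nondecreasing function on $[0,\infty)$. If $c_k/(k\, \eta(c_k)) \to \infty$, then
\begin{equation} \label{gap}
c_{k+1} - c_k > 2\, \eta(c_{k+1})
\end{equation}
for infinitely many $k$.
\end{lemma}

\begin{proof}
Otherwise, for all large $k$,
\[
\frac{c_{k+1}}{\eta(c_{k+1})} - \frac{c_k}{\eta(c_k)} \le \frac{c_{k+1} - c_k}{\eta(c_{k+1})} \le 2,
\]
and hence $c_k/\eta(c_k) = O(k)$.
\end{proof}

\begin{lemma} \label{L7}
If $c_k/(k\, \omega(c_k)) \to \infty$, then the critical values of $\Phi$ are unbounded above.
\end{lemma}

\begin{proof}
Let $\eta = C_0\, \omega$, with $C_0$ as in Lemma \ref{L2}. Take $k$ satisfying \eqref{gap} and so large that $s - \eta(s)$ is increasing for $s \ge c_{k+1}$. There is a compact symmetric set $A_0 \subset S$ with $i(A_0) \ge k$ and
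\[
\max_{A_0} J < c_{k+1} - 2\, \eta(c_{k+1}).
\]
Let $B_0 = \set{v \in S : J(v) \ge c_{k+1}}$. This set is closed and symmetric, and it is nonempty since $c_k \to \infty$. By the definition of $c_{k+1}$, every compact symmetric subset of $S \setminus B_0$ has index at most $k$, so \eqref{match} holds. By Lemma \ref{L2},
\[
\sup_{v \in A_0,\; t \ge 0} \Phi(tv) < c_{k+1} - \eta(c_{k+1}) \le \inf_{v \in B_0} \Phi(\tau(v)\, v).
\]
Lemmas \ref{L1} and \ref{L2} supply the remaining hypotheses of Theorem \ref{abstract}. So $\Phi$ has a critical value that is at least $c_{k+1} - \eta(c_{k+1})$, and by Lemma \ref{L6} we may take $k$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{growth}, $c_k/\omega(c_k) \asymp k^{p(r - \sigma)/(N(r-p))}$. The exponent is greater than $1$ exactly when $(N-p)\,r < p\,(N - \sigma)$, so Lemma \ref{L7} applies.
\end{proof}

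\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{growth}, $c_k/\omega(c_k) \asymp k\, (\log k)^{\beta - \sigma/q}$. We have $\beta > \sigma/q$ exactly when $(N-1)\, q + \sigma < N$, so Lemma \ref{L7} applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In place of the Pohozaev identity used in \cite{BGT}, we push $\Omega$ slightly into itself and adjust the boundary values in the collar that is set free. No regularity of the solutions is needed.

\begin{lemma} \label{L8}
Let $\Omega$ be a bounded Lipschitz domain. For all sufficiently small $\delta > 0$ there is a diffeomorphism $\phi$ of $\R^N$ such that $|D\phi - \mathrm{Id}| \le C \delta$ and $\dist\, (\phi(\Omega),\R^N \setminus \Omega) \ge c\, \delta$, where $c$ and $C$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many open cylinders, in the $l$th of which $\Omega$ lies above a Lipschitz graph with respect to a direction $e_l$. Choose smooth functions $0 \le \zeta_l \le 1$, compactly supported in these cylinders, such that the interiors of the sets $\set{\zeta_l = 1}$ cover $\partial\Omega$. For small $\delta$, the map $\phi_l(x) = x + \delta\, \zeta_l(x)\, e_l$ is a diffeomorphism of $\R^N$ that sends $\Omega$ into itself. If $x \in \Omega$ and $\zeta_l(x) = 1$, then $\phi_l(x)$ is the center of a ball of radius $c\, \delta$ in $\Omega$. Each $\phi_l$ moves points by at most $\delta$, and sends any ball in $\Omega$ onto a subset of $\Omega$ that contains a ball of half the radius about the image of the center. So the composition of all the $\phi_l$ has the required properties.
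\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Extend $u_0$ to a bounded Lipschitz function on $\R^N$, and extend each element of $V = u_0 + W$ by $u_0$ outside $\Omega$. The solutions of \eqref{Pb} are the critical points of
\[
I(u) = \int_\Omega \left[\frac{1}{p}\, |\nabla u|^p - \frac{1}{r}\, |u|^r - fu\right] dx, \qquad u \in V.
\]
For $p < \nu < r$, Young's inequality gives $I(u) - I'(u)(u - u_0)/\nu \ge c \norm{\nabla u}_p^p - C$. So $I$ satisfies the (PS) condition, as in Lemma \ref{L1}. Let $\Phi$, $\Phi_0$, $J$, and $c_k$ refer to problem \eqref{model}, which falls under $(H_1)$ with $\sigma = 1$. Set
\[
\eta(s) = K \left[(2 + s)^{1 - 1/p} + (2 + s)^{1/r}\right],
\]
where $K$ is a large constant independent of $k$. The two conditions on $r$ say that $\alpha/(Np) > 1$ and $(\alpha/N)(1 - 1/r) > 1$. So by Proposition \ref{growth} and Lemma \ref{L6}, \eqref{gap} holds for infinitely many $k$. Take a large such $k$ and put
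\[
\delta = c_{k+1}^{-1/p}, \qquad \text{so that} \quad \delta\, c_{k+1} = \delta^{1-p} = c_{k+1}^{1 - 1/p}.
\]
Below, $C$ does not depend on $k$ or $K$.

Let $\phi$ be given by Lemma \ref{L8}, and let $\chi = \min \set{1,\dist\, (\cdot\,,\R^N \setminus \Omega)/(c\, \delta)}$. Then $\chi = 1$ on $\phi(\Omega)$ and $\chi = 0$ outside $\Omega$. Define continuous maps
\[
L : W \to W, \quad Lv = v \circ \phi^{-1}, \qquad \quad T : V \to W, \quad Tu = \chi \cdot (u \circ \phi^{-1}),
\]
and let $w_1 = (1 - \chi)\, u_0 \in V$ and $w_2 = T w_1 \in W$. Then $T(Lv + w_1) = L^2 v + w_2$. For $l = 1,2$, the function $L^l v$ vanishes outside $\phi^l(\Omega)$ and $w_l$ vanishes on $\phi^l(\Omega)$. We also have $|\Omega \setminus \phi^l(\Omega)| \le C \delta$, $|w_l| \le C$, and $|\nabla w_l| \le C/\delta$. Hence for $v \in W$ and $0 \le s \le 1$,
\begin{equation} \label{collar}
I(Lv + w_1) \le \Phi(Lv) + C \delta^{1-p}, \qquad \Phi_0(L^2 v + s w_2) \le \Phi_0(L^2 v) + C \delta^{1-p}.
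\end{equation}
The map $L$ changes $\norm{v}^p$ and $\norm{v}_r^r$ by factors $1 + O(\delta)$. Since $J(\pi(v))$ is a constant multiple of $(\norm{v}/\norm{v}_r)^\alpha$,
\begin{equation} \label{JL}
J(\pi(L^l v)) \le (1 + C \delta)\, J(v), \qquad v \in S,\ l = 1,2.
\end{equation}

Choose a compact symmetric set $A_0 \subset S$ with $i(A_0) \ge k$ and $\max_{A_0} J \le c_k + 1$, and let $B_0 = \set{v \in S : J(v) \ge c_{k+1}}$. Then \eqref{match} holds. Let $X$, $Y$, and $B$ be as in Lemma \ref{L5}, let $\xi$ be given by \eqref{xi}, and let $\gamma_0(z,t) = t\, \xi(z)$. Take $R$ so large that $\Phi(L \xi) \le 0$, $\Phi_0(L^2 \xi) \le 0$, and $L^2 \xi \in W_1$ on $D$. If $K$ is large enough, then \eqref{collar}, \eqref{JL}, and Lemma \ref{L2} show that on $Y$,
\begin{gather}
\label{Y1} I(L \gamma_0 + w_1) \le c_k + \eta(c_{k+1}),\\[5pt]
\label{Y2} \Phi_0(L^2 \gamma_0 + s w_2) \le c_k + \eta(c_{k+1}) < c_{k+1}, \qquad 0 \le s \le 1.
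\end{gather}
Let $\Gamma$ be the class of maps $\gamma \in C(X,V)$ that coincide with $L \gamma_0 + w_1$ on $Y$.

We claim that $T(\gamma(X))$ meets $B$ for every $\gamma \in \Gamma$. Suppose not. The set
\[
O = \set{y \in X : T(\gamma(y)) - s w_2 \notin B \text{ for all } s \in [0,1]}
\]
is open since $B$ is closed. It contains $Y$ by \eqref{Y2}, since $\Phi_0 \ge c_{k+1}$ on $B$. Take a continuous function $\zeta : X \to [0,1]$ that equals $1$ on $Y$ and vanishes outside $O$. Then the map $T \circ \gamma - \zeta w_2$ avoids $B$ and equals $t\, L^2 \xi(z)$ on $Y$. This contradicts Lemma \ref{L5}, applied with $L^2 \xi$ in place of $\xi$.

Now let $u \in V$ with $Tu \in B$, and put $s = \Phi_0(Tu) \ge c_{k+1}$. Since $Tu \in \Ne$, we have $\norm{Tu}^p = \norm{Tu}_r^r = \alpha s$. The function $Tu$ equals $u \circ \phi^{-1}$ on $\phi(\Omega)$ and $\chi \cdot (u_0 \circ \phi^{-1})$ on $\Omega \setminus \phi(\Omega)$. Therefore
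\[
\int_\Omega |\nabla u|^p\, dx \ge (1 - C \delta)\, \alpha s - C \delta^{1-p}, \qquad \int_\Omega |u|^r\, dx \le (1 + C \delta)\, \alpha s.
\]
Since $1/p - 1/r = 1/\alpha$, it follows that
\[
I(u) \ge (1 - C \delta)\, s - C \delta^{1-p} - C s^{1/r}.
\]
For large $k$ the right-hand side is increasing in $s \ge c_{k+1}$. So $I(u) \ge c_{k+1} - \eta(c_{k+1})$ if $K$ is large enough. By the claim, \eqref{gap}, and \eqref{Y1},
\[
c := \inf_{\gamma \in \Gamma}\, \max_X\, I \circ \gamma \ge c_{k+1} - \eta(c_{k+1}) > \max_Y\, I(L \gamma_0 + w_1).
\]
By the minimax principle and the (PS) condition, $c$ is a critical value of $I$. Since $k$ can be taken arbitrarily large, the critical values of $I$ are unbounded above.
\end{proof}

\end{document}
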